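\documentclass[twoside,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\F}{\mathbb F}
\newcommand{\val}[1]{\langle #1\rangle}

\title{Exponents of Finite Products of Groups\\ with an Abelian Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a finite group is the product of an abelian subgroup
and an arbitrary subgroup, then its exponent is bounded in terms of the
exponents of the two factors. This solves the exponent problem for
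finite factorized groups when one factor is abelian. For $p$-groups we
prove more: any $d$ elements of such a product lie in a factorized
subgroup whose order is bounded in terms of $d$ and the two exponents.
The proof combines the solution of the restricted Burnside problem with
a reduction of Shirshov type for trees of higher derived brackets.
\end{abstract}

\section{Introduction}

Let a finite group be the product of two subgroups, $G=AB$. An old
problem in the theory of factorized groups asks whether the exponent of
$G$ is bounded in terms of the exponents of $A$ and $B$;
see~\cite{AFG,Mann} for background. The answer is obvious if one of the
factors is normal. If both factors are abelian, then $G$ is metabelian
by It\^o's theorem~\cite{Ito}, and Howlett~\cite{How}, continuing his
work with Holt~\cite{HH}, showed that
\begin{equation*}
\exp G \quad\text{divides}\quad \exp A\cdot\exp B .
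\end{equation*}
Further special cases were considered by Mann~\cite{Mann}. Apart from
the case of a normal factor, the bounds known to us require some control
of commutators, either in $G$ or in both factors.

In this paper we solve the problem when one factor is abelian and the
other is arbitrary. Our main result is Theorem~\ref{thm:exp}, stated and
proved in Section~\ref{sec:groups}. It says that \emph{for every $n$
there is a number $f(n)$ such that a finite group $G=AB$, with $A$
abelian and $A^n=B^n=1$, has exponent dividing $f(n)$}. Nothing is
assumed about the nilpotency class, the derived length or the number of
generators of $B$. The case of two arbitrary factors is not settled here.

The exponent bound is deduced from a stronger statement about
$p$-groups, Theorem~\ref{thm:hull}. Starting from $d$ elements of $G$, we
may multiply them, split the results into their components in $A$ and
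$B$, multiply again, and so on. We show that this process generates a
subgroup of bounded order. For $A=1$ this is Zelmanov's solution of the
restricted Burnside problem~\cite{Z1,Z2}, which we use. The difficulty is
that every splitting can create new generators of $B$, so that there is
at first no boundedly generated subgroup to which Zelmanov's theorem
could be applied.

This difficulty is removed by Theorem~\ref{thm:trees}, a statement about
Lie algebras proved in Section~\ref{sec:trees}. For a Lie algebra that is
the sum of two subalgebras, one of them abelian, the splitting process is
described by Voronov's higher derived brackets~\cite{V1,V2}. Their
iterations are indexed by rooted trees. We show that a multilinear
identity in the non-abelian summand allows one to use only trees whose
side branches are nested to a bounded depth. Zelmanov's theorem is then
applied once at each level of nesting. Using an identity to rearrange the
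blocks of a word goes back to Shirshov~\cite{Sh}; see~\cite{Raz} for the
version with commutators as blocks. The division of the edges of a tree
into heavy and light ones is adapted from Sleator and Tarjan~\cite{ST}.

Section~\ref{sec:ex} contains examples. In Section~\ref{sec:disc} we give
some consequences and show that Theorem~\ref{thm:hull} fails for two
factors of nilpotency class two.

\textit{Terminology and notation.} A quantity is called
$(d,e)$-\emph{bounded} if it is at most some function of $d$ and $e$
only. For a group $H$, we denote by $H^n$ the subgroup generated by the
$n$-th powers and by $\gamma_i(H)$ the terms of the lower central series;
$[x,y]=x^{-1}y^{-1}xy$. A subgroup $H$ of $G=AB$ is called
\emph{factorized} if $H=(A\cap H)(B\cap H)$. In a restricted Lie algebra,
$x^{[q]}$ with $q=p^j$ is the $j$-th iterate of the $p$-map. Rooted trees
grow downwards from the root, and all paths in them go downwards.

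\section{Trees of Derived Brackets}\label{sec:trees}

Throughout this section $L$ is a Lie algebra over a field, and
\begin{equation*}
L=K\oplus V
\end{equation*}
as a vector space, where $K$ is a subalgebra and $V$ is an abelian
subalgebra. We write $P$ for the projection onto $V$ with kernel $K$. The
algebra $K$ acts on $L/K\cong V$, and we denote this representation
by~$\rho$:
\begin{equation*}
\rho(k)v=P[k,v].
\end{equation*}

\begin{definition}[Voronov~\cite{V1,V2}]
The \emph{higher derived brackets} of an element $x\in K$ are the
operations
\begin{equation*}
\{v_1,\ldots,v_n\}_x=P[\ldots[[x,v_1],v_2],\ldots,v_n],
\qquad v_i\in V,\quad n\geqslant1 .
\end{equation*}
\end{definition}

We also need the complementary components
\begin{equation*}
x(v_1,\ldots,v_n)=(1-P)[\ldots[[x,v_1],v_2],\ldots,v_n]\in K,
\qquad n\geqslant0 ,
\end{equation*}
where for $n=0$ we get $x$ itself. The operators $\ad v$, $v\in V$,
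commute, so both expressions are symmetric in $v_1,\ldots,v_n$.

\begin{lemma}
For $x\in K$ and $v_1,\ldots,v_n,v\in V$,
\begin{align}
[x(v_1,\ldots,v_n),v]&=\{v_1,\ldots,v_n,v\}_x+x(v_1,\ldots,v_n,v),
\label{eq:split}\\
\{v_1,\ldots,v_n,v\}_x&=\rho\bigl(x(v_1,\ldots,v_n)\bigr)v .
\label{eq:op}
\end{align}
\end{lemma}

\begin{proof}
The element $x(v_1,\ldots,v_n)$ differs from
$[\ldots[x,v_1],\ldots,v_n]$ by an element of $V$, which commutes with
$v$. This gives~\eqref{eq:split}, and applying $P$ gives~\eqref{eq:op}.
\end{proof}

Thus a derived bracket, regarded as a function of any one of its
arguments, is an operator from $\rho(K)$.

Fix subsets $S\subset K$ and $X\subset V$. By a \emph{tree} we mean a
finite rooted tree whose leaves are labelled by elements of $X$ and whose
other vertices are labelled by elements of $S$. A tree with one vertex is
a leaf. The \emph{size} of a tree is the number of its vertices. The
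\emph{subtree at a vertex} consists of that vertex and all its
descendants.

\begin{definition}
The \emph{value} $\val T\in V$ of a tree is defined recursively. The
value of a leaf is its label. If the root of $T$ has label $x\in S$, and
$T_1,\ldots,T_n$ are the subtrees at its children, then
\begin{equation*}
\val T=\{\val{T_1},\ldots,\val{T_n}\}_x .
\end{equation*}
\end{definition}

\begin{definition}
The edge from a vertex $y$ to its child $y'$ is \emph{light} if $y$ has
another child whose subtree is at least as large as the subtree at $y'$.
Otherwise the edge is \emph{heavy}. The \emph{nesting depth} of a tree is
the largest number of light edges on a path.
\end{definition}

\begin{theorem}\label{thm:trees}
Suppose that there are scalars $\lambda_\sigma$, indexed by the
permutations of $1,\ldots,e$, such that $\lambda_{\mathrm{id}}=1$ and
\begin{equation}\label{eq:id}
\sum_{\sigma}\lambda_\sigma\,
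\rho(c_{\sigma(1)})\cdots\rho(c_{\sigma(e)})=0
\qquad\text{for all } c_1,\ldots,c_e\in K .
\end{equation}
Then the value of every tree is a linear combination of values of trees
of the same size and of nesting depth less than $e$.
\end{theorem}

Note that~\eqref{eq:id} is assumed only for operators from $\rho(K)$, and
not for their products. For this reason we shall substitute commutators
into it.

\begin{proof}
For a tree $T$ of size $N$, let $\nu_t(T)$ be the number of vertices whose
subtree has size $t$. Call
\begin{equation*}
\bigl(\nu_N(T),\nu_{N-1}(T),\ldots,\nu_1(T)\bigr)
\end{equation*}
the \emph{profile} of $T$, and order profiles lexicographically. There are
finitely many profiles for a given $N$. It therefore suffices to show
that, if $T$ has a path with $e$ light edges, then $\val T$ is a linear
combination of values of trees of size $N$ with greater profiles.

Choose a path $y_1,y_2,\ldots,y_{r+1}$ in $T$ and indices
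$1=i_1<i_2<\ldots<i_e=r$ such that the edge from $y_{i_j}$ to $y_{i_j+1}$
is light for every $j$. Put $i_{e+1}=r+1$. For $i\leqslant r$, the
subtrees at the children of $y_i$ other than $y_{i+1}$ will be called the
\emph{side branches} of $y_i$. Put
\begin{equation*}
k_i=x(v_1,\ldots,v_n)\in K,
\end{equation*}
where $x$ is the label of $y_i$ and $v_1,\ldots,v_n$ are the values of its
side branches. Let $v$ be the value of the subtree at $y_{r+1}$.
By~\eqref{eq:op}, the subtree at $y_1$ has value
$\rho(k_1)\cdots\rho(k_r)v$.

For a permutation $\pi$ of $1,\ldots,r$, let $T^\pi$ be the tree obtained
by arranging the vertices $y_1,\ldots,y_r$ along the path in the order
$y_{\pi(1)},\ldots,y_{\pi(r)}$. Each vertex takes its label and its side
branches with it, and the subtree at $y_{r+1}$ stays at the bottom. The
brackets are multilinear, so there is a linear map $\phi\colon V\to V$,
independent of $\pi$, such that
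\begin{equation}\label{eq:perm}
\val{T^\pi}=\phi\bigl(\rho(k_{\pi(1)})\cdots\rho(k_{\pi(r)})v\bigr).
\end{equation}

Now substitute into~\eqref{eq:id} the left-normed commutators
\begin{equation*}
c_j=[\ldots[k_{i_j},k_{i_j+1}],\ldots,k_{i_{j+1}-1}],\qquad j=1,\ldots,e,
\end{equation*}
where $c_j=k_{i_j}$ if $i_{j+1}=i_j+1$, and expand formally into words in
the $\rho(k_i)$. The expansion of $\rho(c_j)$ has exactly one word
beginning with $\rho(k_{i_j})$. It is
$w_j=\rho(k_{i_j})\cdots\rho(k_{i_{j+1}-1})$, with coefficient $1$. A term
in the expansion of~\eqref{eq:id} is specified by $\sigma$ and by the
choice of a word from each $\rho(c_j)$. One of the terms is
$w_1\cdots w_e$, with coefficient $1$. For any other term, let $j$ be the
first index such that either $\sigma(j)\neq j$ or the word chosen from
$\rho(c_j)$ is not $w_j$. The permutation $\pi$ describing this term
satisfies
\begin{equation}\label{eq:first}
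\pi(i)=i\quad\text{for } i<i_j,\qquad \pi(i_j)\neq i_j .
\end{equation}
By~\eqref{eq:perm}, $\val T$ is a linear combination of the
$\val{T^\pi}$ with $\pi$ satisfying~\eqref{eq:first} for some $j$.

It remains to compare the profiles. Let $\pi$ satisfy~\eqref{eq:first}
and put $y=y_{i_j}$. Then $T^\pi$ is obtained from $T$ by replacing the
subtree $T_0$ at $y$ by a tree $T_0'$ of the same size. The subtrees at
the vertices outside $T_0$ keep their sizes. Let $h$ be the largest size
of a subtree at a child of $y$ in $T$. In $T_0$, the root is the only
vertex whose subtree has size greater than $h$. Since the edge from $y$
to $y_{i_j+1}$ is light, $h$ is the size of a side branch of $y$. In
$T_0'$ the vertex $y$ is not the root, and it still carries this side
branch. So the subtree at $y$ in $T_0'$ is a proper subtree of size
greater than $h$. Hence $\nu_t(T^\pi)\geqslant\nu_t(T)$ for all $t>h$,
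with strict inequality for at least one such $t$. The profile of $T^\pi$
is therefore greater than that of $T$.
\end{proof}

We apply the theorem to restricted Lie algebras. A grading
$L=\bigoplus_{n\geqslant1}L_n$ of such an algebra is required to satisfy
$L_n^{[p]}\subset L_{pn}$.

\begin{corollary}\label{cor:lie}
Let $L=K\oplus V$ be a graded restricted Lie algebra over $\F_p$, where
$K$ and $V$ are graded restricted subalgebras and $V$ is abelian. Let
$e>1$ be a power of $p$ and let $R$ be a non-decreasing function on the
positive integers, with positive integer values. Suppose that
\begin{itemize}
\item[\textup{(a)}] identity~\eqref{eq:id} holds;
\item[\textup{(b)}] $v^{[e]}=0$ for every homogeneous $v\in V$;
\item[\textup{(c)}] any $m$ homogeneous elements of $K$ lie in a
restricted subalgebra of $K$ with at most $R(m)$ elements;
\item[\textup{(d)}] $\dim K_1\leqslant d$, $\dim V_1\leqslant d$, and $L$
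is the only $P$-invariant restricted subalgebra containing $L_1$.
\end{itemize}
Put $u_0=d$ and $u_{r+1}=u_rR(de^{u_r})$. Then
\begin{equation}\label{eq:bound}
|L|\leqslant e^{u_e}R(de^{u_e}).
\end{equation}
\end{corollary}

\begin{proof}
Let $S$ and $X$ be bases of $K_1$ and $V_1$. The values of trees are then
homogeneous. Put $U_0=V_1$, and for $r\geqslant1$ let $U_r$ be the span of
the values of the trees of nesting depth less than $r$. Thus
$U_0\subset U_1\subset\ldots\,$. Let $C_r$ be the restricted subalgebra of
$K$ generated by the elements
\begin{equation}\label{eq:gens}
x(v_1,\ldots,v_n),\qquad x\in S,\quad v_i\in U_r,\quad n\geqslant0 .
\end{equation}
We prove by induction on $r$ that
\begin{equation*}
\dim U_r\leqslant u_r,\qquad |C_r|\leqslant R(de^{u_r}).
\end{equation*}

The first inequality is clear for $r=0$. Suppose that it holds for $r$.
In~\eqref{eq:gens} we may take the $v_i$ from a homogeneous basis of
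$U_r$, and their order does not matter. By (b), $(\ad v_i)^e=0$, so we may
assume that each basis element occurs fewer than $e$ times. This leaves
at most $de^{u_r}$ homogeneous generators, and (c) gives the second
inequality for $r$.

Let $T$ be a tree of nesting depth at most $r$. Go down from the root
along heavy edges as long as possible. If the vertex reached is not a
leaf, go down along one more edge, which is necessarily light. Every side
branch of the resulting path is attached by a light edge, and so has
nesting depth less than $r$. The subtree at the end of the path is a leaf
or is attached by a light edge. Hence the values of all these trees lie
in $U_r$. By~\eqref{eq:op}, $U_{r+1}\subset\mathcal A_rU_r$, where
$\mathcal A_r$ is the associative algebra with unit generated by
$\rho(C_r)$. The representation $\rho$ is restricted, so $\mathcal A_r$ is
a quotient of the restricted enveloping algebra of $C_r$, whose dimension
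is $p^{\dim C_r}=|C_r|$. Therefore
$\dim U_{r+1}\leqslant u_r|C_r|\leqslant u_{r+1}$, and the induction is
complete.

By Theorem~\ref{thm:trees}, $U=U_e$ is the span of the values of all
trees. In particular, it is closed under the derived brackets of the
elements of $S$. The $p$-map is linear on the abelian algebra $V$, so
by (b)
\begin{equation*}
V'=U+U^{[p]}+\ldots+U^{[e/p]}
\end{equation*}
is a restricted subalgebra with at most $e^{u_e}$ elements. We claim that
$M=C_e+V'$ is the whole of $L$. This will give~\eqref{eq:bound}.

Let $k=x(v_1,\ldots,v_n)$ be one of the generators of $C_e$, let $v\in U$,
and let $q$ be a power of $p$. Since $\ad v^{[q]}=(\ad v)^q$, repeated
use of~\eqref{eq:split} gives
\begin{equation*}
\pm[k,v^{[q]}]=\{v_1,\ldots,v_n,\underbrace{v,\ldots,v}_{q}\}_x+
x(v_1,\ldots,v_n,\underbrace{v,\ldots,v}_{q})\in M .
\end{equation*}
Hence $[k,M]\subset M$. The elements $y\in L$ with $[y,M]\subset M$ form a
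restricted subalgebra, so $[C_e,M]\subset M$. As $[V',V']=0$, the subspace
$M$ is a subalgebra. It is spanned by elements whose $p$-th powers lie in
$M$, and so is restricted by Jacobson's formula. It is $P$-invariant and
contains $L_1$. By (d), $M=L$.
\end{proof}

\section{Examples}\label{sec:ex}

The following examples show what the trees and their nesting depth mean
in familiar situations. They are not used in the proofs.

\begin{example}\label{ex:vect}
Let $L$ be a Lie algebra of polynomial vector fields on a vector space
that contains the constant fields. Let $V$ consist of the constant fields,
and $K$ of the fields in $L$ that vanish at the origin. Up to sign,
$\rho(k)$ is the Jacobian matrix of $k$ at the origin, and the values of
trees are the elementary differentials of Cayley and Butcher.
\end{example}

\begin{example}
In Example~\ref{ex:vect}, in characteristic different from $2$, take
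\begin{equation*}
X=\{\partial_0\},\qquad
S=\{t_0^2\partial_1,\ t_1^2\partial_2,\ \ldots,\ t_{r-1}^2\partial_r\},
\end{equation*}
where $\partial_i=\partial/\partial t_i$. The only tree whose value has a
non-zero component along $\partial_r$ is the complete binary tree with
$2^r$ leaves. Its nesting depth is $r$. So the nesting depth cannot be
bounded without an assumption such as~\eqref{eq:id}.
\end{example}

\begin{example}
Let $V$ be a finite-dimensional commutative associative algebra with unit,
in characteristic different from $2$. The vector fields
$t\mapsto a+bt+ct^2$, with $a,b,c\in V$, form a Lie algebra as in
Example~\ref{ex:vect}. The field $t\mapsto t^2/2$ has only one non-zero
derived bracket, which is the multiplication of $V$. The operators from
$\rho(K)$ commute, so~\eqref{eq:id} holds with $e=2$.
Theorem~\ref{thm:trees} then expresses the fact that every product can be
rewritten in the form $v_1(v_2(\cdots(v_{n-1}v_n)\cdots))$.
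\end{example}

\section{Relation with Factorized Groups}\label{sec:groups}

We now attach to a factorized $p$-group a Lie algebra satisfying the
conditions of Corollary~\ref{cor:lie}. The usual Zassenhaus filtration is
not suitable for this, because its terms need not be factorized. We use
instead a filtration that treats taking components as one more operation.

Let $e>1$ be a power of a prime $p$. By Zelmanov's
theorem~\cite{Z1,Z2}, \emph{the orders of the finite $m$-generator groups
of exponent dividing $e$ are $(m,e)$-bounded}. Let $R(m)$ be the largest
of these orders.

Until the statement of Theorem~\ref{thm:hull} we assume that
\begin{equation}\label{eq:setting}
\begin{gathered}
G=AB \text{ is a finite $p$-group},\qquad A \text{ is abelian},\\
A^e=B^e=1,\qquad A\cap B=1 .
\end{gathered}
\end{equation}
Every $g\in G$ is uniquely written as $g=g_Ag_B$ with $g_A\in A$ and
$g_B\in B$. We call $g_A$ and $g_B$ the \emph{components} of $g$. A
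subgroup is factorized exactly when it contains the components of all its
elements.

The argument in the next lemma is a classical one for products with an
abelian factor; compare~\cite{Ito,AFG}.

\begin{lemma}\label{lem:series}
The group $G$ has a central series
$G=N_0\supset N_1\supset\ldots\supset N_s=1$ of factorized subgroups with
factors of order $p$.
\end{lemma}

\begin{proof}
Suppose that $G\neq1$, and take a central element $z=ab\neq1$, where
$a\in A$ and $b\in B$. If $b=1$, then $A$ meets the centre non-trivially.
If $b\neq1$, then $b=a^{-1}z$ commutes with $A$. Since $G=AB$, all
conjugates of $b$ lie in $B$. So $B$ contains a non-trivial normal
subgroup of $G$, and therefore meets the centre non-trivially. In both
cases there is a central subgroup $Z$ of order $p$ contained in $A$ or in
$B$. Counting orders, we see that the images of $A$ and $B$ in $G/Z$
intersect trivially. By induction $G/Z$ has a series of the required
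kind, and the preimages of its terms are factorized in $G$.
\end{proof}

Fix elements $g_1,\ldots,g_d\in G$.

\begin{definition}
Define subsets $W_n\subset A\cup B$ recursively. The set $W_1$ consists of
the components of $g_1,\ldots,g_d$. For $n>1$, the set $W_n$ consists of
\begin{itemize}
\item the components of $[x,y]$, for $x\in W_i$, $y\in W_j$, $i+j=n$;
\item the powers $x^p$, for $x\in W_i$, $pi=n$.
\end{itemize}
Let $H_n$ be the subgroup generated by all $W_m$ with $m\geqslant n$, and
put $H=H_1$.
\end{definition}

Clearly $H$ contains $g_1,\ldots,g_d$. The definition of an $N_p$-series
is recalled in the Appendix.

\begin{lemma}\label{lem:filt}
The subgroups $H_n$ are factorized and form an $N_p$-series of $H$.
\end{lemma}

\begin{proof}
We first show, by induction on $j$, that $W_n\subset N_j$ for
$n\geqslant p^j$, where $N_j$ is as in Lemma~\ref{lem:series}. This is
trivial for $j=0$. Let $n\geqslant p^{j+1}$. An element of $W_n$ is either
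the $p$-th power of an element of $W_{n/p}\subset N_j$, or a component of a
commutator with one entry in $W_i\subset N_j$, where $i\geqslant n/2$. The
power and the commutator lie in $N_{j+1}$, and $N_{j+1}$ is factorized.
So $W_n\subset N_{j+1}$. It follows that $H_n=1$ for large $n$.

For $x\in W_i$ and $y\in W_j$ we have $[x,y]\in H_{i+j}$, and hence
$y^{-1}xy\in H_i$. Since $H$ is finite, every $H_n$ is normal in $H$. The
generators of $H_i$ commute with the generators of $H_j$ modulo
$H_{i+j}$, so
\begin{equation*}
[H_i,H_j]\subset H_{i+j}.
\end{equation*}

Next we prove that $H_n^p\subset H_{pn}$ by downward induction on $n$. By
the Hall--Petrescu formula~\cite[III.9.4]{Hup}, for $x,y\in H_n$ we have
$(xy)^p\equiv x^py^p$ modulo
\begin{equation*}
\gamma_2(H_n)^p\,\gamma_p(H_n)\subset H_{2n}^p\,H_{pn}\subset H_{pn}.
\end{equation*}
So $x\mapsto x^p$ defines a homomorphism $H_n\to H_n/H_{pn}$. It is
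trivial on the generators, hence trivial.

Finally, put $A_n=A\cap H_n$ and $B_n=B\cap H_n$. The abelian group
$H_n/H_{n+1}$ is generated by the images of $A_n$ and $B_n$. By downward
induction on $n$,
\begin{equation*}
H_n=A_nH_{n+1}B_n=A_nA_{n+1}B_{n+1}B_n=A_nB_n. \qedhere
\end{equation*}
\end{proof}

Let $L=\bigoplus_{n\geqslant1}H_n/H_{n+1}$ be the graded restricted Lie
algebra of this series, so that $|L|=|H|$. Let $V$ and $K$ be its graded
restricted subalgebras determined by $A\cap H$ and $B\cap H$:
\begin{equation*}
V_n=A_nH_{n+1}/H_{n+1},\qquad K_n=B_nH_{n+1}/H_{n+1}.
\end{equation*}
The algebra $V$ is abelian.

\begin{proposition}\label{prop:lie}
We have $L=K\oplus V$, and conditions \textup{(a)--(d)} of
Corollary~\ref{cor:lie} hold, with all $\lambda_\sigma=1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:filt}, $L_n=V_n+K_n$. If $a\in A_n$ and $b\in B_n$ have
the same class in $L_n$, then $a^{-1}b\in H_{n+1}$. Since $H_{n+1}$ is
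factorized, both $a$ and $b$ lie in it. So the sum is direct. Moreover, if
$\xi\in L_n$ is the class of $g\in H_n$, then $P\xi$ and $(1-P)\xi$ are
the classes of $g_A$ and $g_B$.

The space $L_n$ is spanned by the classes of the elements of $W_n$. For
$n=1$ this gives $\dim V_1\leqslant d$ and $\dim K_1\leqslant d$. For
$n>1$ each of these classes has the form $P[\xi,\eta]$,
$(1-P)[\xi,\eta]$ or $\xi^{[p]}$, with $\xi$ and $\eta$ homogeneous of
smaller degrees. Condition (d) follows by induction on $n$.

Condition (b) holds because $A^e=1$. To prove (c), represent the given $m$
homogeneous elements of $K$ by elements of $B\cap H$, and let $C$ be the
subgroup that these generate. Then $|C|\leqslant R(m)$. The restricted
subalgebra of $L$ determined by $C$ lies in $K$, contains the given
elements, and has $|C|$ elements.

Condition (a) is obtained by the classical linearization of the law
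$x^e=1$; compare~\cite{Hig}. We use the filtration of the group algebra
$\F_pH$ described in the Appendix. Since~\eqref{eq:id} is multilinear, we
may assume that $c_i\in K_{n_i}$ is the class of some $b_i\in B_{n_i}$.
Define operators $t_i$ on $\F_pH$ by
\begin{equation*}
t_i(z)=b_izb_i^{-1}-z=\bigl((b_i-1)z-z(b_i-1)\bigr)b_i^{-1}.
\end{equation*}
The operator $t_i$ raises the filtration by $n_i$, and the operator that
it induces on $\gr\F_pH$ restricts to $\ad c_i$ on $L\subset\gr\F_pH$. For
every $J\subset\{1,\ldots,e\}$, the ordered product
$\prod_{i\in J}(1+t_i)$ is conjugation by an element of $B$. As $B^e=1$
and $e$ is a power of $p$,
\begin{equation*}
\Bigl(\prod_{i\in J}(1+t_i)-1\Bigr)^e=0 .
\end{equation*}
Multiply by $(-1)^{e-|J|}$ and sum over $J$. By inclusion and exclusion,
what remains is the sum of those terms in the formal expansion of
$\bigl((1+t_1)\cdots(1+t_e)-1\bigr)^e$ that involve every $t_i$. The terms
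of length $e$ add up to $\sum_\sigma t_{\sigma(1)}\cdots t_{\sigma(e)}$.
The other terms are longer, and raise the filtration by more than
$n_1+\ldots+n_e$. Therefore
\begin{equation*}
\sum_\sigma \ad c_{\sigma(1)}\cdots\ad c_{\sigma(e)}=0
\end{equation*}
on $L$. Passing to $L/K$, we get~\eqref{eq:id}.
\end{proof}

We now drop the assumption that $A\cap B=1$.

\begin{theorem}\label{thm:hull}
Let $G=AB$ be a finite $p$-group, where $A$ is abelian and $A^e=B^e=1$ for
a power $e$ of $p$. Then any $d$ elements of $G$ lie in a factorized
subgroup of $(d,e)$-bounded order.
\end{theorem}

\begin{proof}
We may assume that $e>1$. If $A\cap B=1$, take the subgroup $H$
constructed above. It is factorized by Lemma~\ref{lem:filt}. By
Proposition~\ref{prop:lie} and Corollary~\ref{cor:lie}, its order
$|H|=|L|$ satisfies~\eqref{eq:bound}.

In general, let $N$ be the normal closure of $A\cap B$. Since $A$
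centralizes $A\cap B$ and $G=AB$, we have $N\subset B$. The images
$\bar A$ and $\bar B$ of the factors in $\bar G=G/N$ intersect trivially,
so $\bar G$ satisfies~\eqref{eq:setting}. The case already proved, with
$d=1$, shows that $\exp\bar G$ is $e$-bounded. As $N^e=1$, so is $\exp G$.

Let $\bar H$ be a factorized subgroup of $\bar G$, of $(d,e)$-bounded
order, that contains the images of the given elements $g_1,\ldots,g_d$.
For each element of $\bar A\cap\bar H$ choose a preimage in $A$. Let $H$
be generated by these preimages and by $g_1,\ldots,g_d$. The number of
generators and the exponent of $H$ are $(d,e)$-bounded, hence so is $|H|$,
by Zelmanov's theorem. The image of any $h\in H$ lies in $\bar H$. So one
of the chosen preimages $a\in A\cap H$ satisfies $a^{-1}h\in BN=B$. Thus
$H$ is factorized.
\end{proof}

\begin{theorem}\label{thm:exp}
For every positive integer $n$ there is a positive integer $f(n)$ with the
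following property. If a finite group is a product $G=AB$, where $A$ is
abelian and $A^n=B^n=1$, then $G^{f(n)}=1$.
\end{theorem}

\begin{proof}
Every prime $p$ dividing $|G|$ divides $|A|\,|B|$, and hence divides $n$.
There are Sylow $p$-subgroups $A_p$ of $A$ and $B_p$ of $B$ such that
$A_pB_p$ is a Sylow $p$-subgroup of $G$; see~\cite[VI.4]{Hup}. Apply
Theorem~\ref{thm:hull} to $A_pB_p$, with $d=1$ and with $e$ the largest
power of $p$ dividing $n$. It shows that $\exp(A_pB_p)$ divides a power of
$p$ that depends only on $n$ and $p$. The exponent of $G$ is the product
of the exponents of its Sylow subgroups, so we may take for $f(n)$ the
product of these prime powers.
\end{proof}

\begin{remark}
The wreath product of two cyclic groups of order $n$ has an element of
order $n^2$, so $f(n)\geqslant n^2$. Our upper bound comes from iterating
the function $R$, and we make no claim that it is close to the truth. In
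Theorem~\ref{thm:hull} the appearance of $R$ is unavoidable, as the case
$A=1$ shows.
\end{remark}

\section{Generalizations and Discussion}\label{sec:disc}

The proof of Theorem~\ref{thm:exp} treats each prime separately, and the
roles of the factors can be interchanged because $AB=BA$. The hypothesis
can therefore be weakened.

\begin{corollary}
Let $G=AB$ be a finite group with $A^n=B^n=1$. Suppose that, for every
prime $p$, at least one of $A$ and $B$ has abelian Sylow $p$-subgroups.
Then $G^{f(n)}=1$.
\end{corollary}

A permutation group is the product of any transitive subgroup and a point
stabilizer. This gives another form of the result.

\begin{corollary}
Let $G$ be a finite permutation group that contains a transitive abelian
subgroup of exponent dividing $n$. If every element of $G$ with a fixed
point has order dividing $n$, then every element of $G$ has order
dividing $f(n)$.
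\end{corollary}

An infinite product of two periodic groups need not be
periodic~\cite{Such}. Applying Theorem~\ref{thm:exp} to finite quotients,
we nevertheless obtain the following statement, which covers profinite
groups in particular.

\begin{corollary}
Let a residually finite group be a product $G=AB$, where $A$ is abelian
and $A^n=B^n=1$. Then $G^{f(n)}=1$.
\end{corollary}

The commutativity of $A$ was used in two essential ways. It provided the
factorized central series of Lemma~\ref{lem:series}, and it made the
derived brackets symmetric, so that \emph{every} path in a tree gives a
product of operators from $\rho(K)$. The next example shows that
Theorem~\ref{thm:hull} is false without it.

\begin{example}
Let $Q=\langle a\rangle\times\langle b\rangle$ be the Klein four-group, and
put $s=a-1$ and $t=b-1$ in $\F_2Q$. Let $M$ be the free $\F_2Q$-module with
basis $x_i,y_i$, where $i\in\mathbb Z/m$. Consider the subspaces
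\begin{align*}
M_A&=\operatorname{span}\{x_i,\ sx_i,\ y_i+stx_i,\ sy_i\},\\
M_B&=\operatorname{span}\{y_i,\ ty_i,\ x_{i+1}+sty_i,\ tx_i\}.
\end{align*}
Then $M=M_A\oplus M_B$, the first summand is invariant under $a$, and the
second under $b$. Hence $G=M\rtimes Q$ is the product of
$A=M_A\rtimes\langle a\rangle$ and $B=M_B\rtimes\langle b\rangle$, and
$A\cap B=1$. Both factors have class $2$ and exponent $4$.

Let $H$ be a factorized subgroup containing $a$, $b$ and $x_0$. Then
$H\cap M$ is a submodule. If it contains $x_i$, then it contains $stx_i$,
and hence its component $y_i$. It then contains $sty_i$, and hence its
component $x_{i+1}$. Thus $H=G$, and $|G|=2^{8m+2}$ is unbounded.
\end{example}

The groups in this example have exponent $4$, so they say nothing against
a bound for the exponent. They do show that a solution of the exponent
problem for two arbitrary factors cannot proceed through factorized
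subgroups of bounded order. We do not know whether Theorem~\ref{thm:exp}
remains true when $A$ is nilpotent of class two and $B$ is arbitrary. It
would also be interesting to know whether $f(n)$ can be taken polynomial
in $n$.

\appendix

\section{Appendix. Filtered $p$-groups and their Lie algebras}

We recall the standard facts used in Section~\ref{sec:groups}. They are
due to Jennings~\cite{Jen} and Lazard~\cite{Laz}; see
also~\cite[Chapters 3 and 11]{Pas}.

An \emph{$N_p$-series} of a finite $p$-group $H$ is a chain of subgroups
$H=H_1\supset H_2\supset\ldots$, trivial from some point on, such that
\begin{equation*}
[H_i,H_j]\subset H_{i+j},\qquad H_i^p\subset H_{pi}.
\end{equation*}
The space $L=\bigoplus_nH_n/H_{n+1}$ is then a graded restricted Lie
algebra over $\F_p$. On homogeneous elements, the bracket is induced by
the group commutator and the $p$-map by $x\mapsto x^p$. Every subgroup $C$
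of $H$ determines a graded restricted subalgebra
\begin{equation*}
\bigoplus_n\,(C\cap H_n)H_{n+1}/H_{n+1}\subset L,
\end{equation*}
which has $|C|$ elements.

Put $E_0=\F_pH$. For $n\geqslant1$, let $E_n\subset\F_pH$ be the span of
the products
\begin{equation*}
(x_1-1)\cdots(x_r-1),\qquad x_i\in H_{n_i},\quad n_1+\ldots+n_r\geqslant n .
\end{equation*}
The $E_n$ are ideals, $E_iE_j\subset E_{i+j}$, and
\begin{equation*}
H\cap(1+E_n)=H_n\qquad\text{for all } n\geqslant1 .
\end{equation*}
Consequently $x\mapsto x-1$ induces an injective homomorphism of Lie
algebras from $L$ to the associative algebra
$\gr\F_pH=\bigoplus_nE_n/E_{n+1}$ with its commutator bracket.

\begin{thebibliography}{99}

\bibitem{AFG}
B.~Amberg, S.~Franciosi and F.~de~Giovanni.
\emph{Products of Groups}. Clarendon Press, Oxford, 1992.

\bibitem{Hig}
G.~Higman. Lie ring methods in the theory of finite nilpotent groups.
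In \emph{Proc. Internat. Congress Math. 1958}, pages 307--312.
Cambridge Univ. Press, 1960.

\bibitem{HH}
D.~F. Holt and R.~B. Howlett. On groups which are the product of two
abelian groups. \emph{J. London Math. Soc. (2)}, 29:453--461, 1984.

\bibitem{How}
R.~B. Howlett. On the exponent of certain factorizable groups.
\emph{J. London Math. Soc. (2)}, 31:265--271, 1985.

\bibitem{Hup}
B.~Huppert. \emph{Endliche Gruppen I}. Springer, Berlin, 1967.

\bibitem{Ito}
N.~It\^o. \"Uber das Produkt von zwei abelschen Gruppen.
\emph{Math. Z.}, 62:400--401, 1955.

\bibitem{Jen}
S.~A. Jennings. The structure of the group ring of a $p$-group over a
modular field. \emph{Trans. Amer. Math. Soc.}, 50:175--185, 1941.

\bibitem{Laz}
M.~Lazard. Sur les groupes nilpotents et les anneaux de Lie.
\emph{Ann. Sci. \'Ecole Norm. Sup. (3)}, 71:101--190, 1954.

\bibitem{Mann}
A.~Mann. On the exponent of the product of two groups.
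\emph{Rend. Sem. Mat. Univ. Padova}, 115:205--207, 2006.

\bibitem{Pas}
D.~S. Passman. \emph{The Algebraic Structure of Group Rings}.
Wiley, New York, 1977.

\bibitem{Raz}
Yu.~P. Razmyslov. \emph{Identities of Algebras and Their Representations}.
Transl. Math. Monographs 138, Amer. Math. Soc., 1994.

\bibitem{Sh}
A.~I. Shirshov. On rings with identity relations.
\emph{Mat. Sbornik}, 43(85):277--283, 1957.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees.
\emph{J. Comput. System Sci.}, 26:362--391, 1983.

\bibitem{Such}
N.~M. Suchkov. An example of a mixed group factorized by two periodic
subgroups. \emph{Algebra i Logika}, 23:573--577, 1984.

\bibitem{V1}
Th.~Voronov. Higher derived brackets and homotopy algebras.
\emph{J. Pure Appl. Algebra}, 202:133--153, 2005.

\bibitem{V2}
Th.~Voronov. Higher derived brackets for arbitrary derivations.
\emph{Travaux Math.}, 16:163--186, 2005.

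\bibitem{Z1}
E.~I. Zelmanov. Solution of the restricted Burnside problem for groups of
odd exponent. \emph{Math. USSR-Izv.}, 36:41--60, 1991.

\bibitem{Z2}
E.~I. Zelmanov. A solution of the restricted Burnside problem for
$2$-groups. \emph{Math. USSR-Sb.}, 72:543--565, 1992.

\end{thebibliography}

\end{document}
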